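\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{problem}[subsection]{Problem}
\newtheorem*{example}{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Monochromatic solutions to linear equations in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a prime $p$. Suppose that the non-zero elements of $\F_{p^m}$ can be
$r$-coloured so that some linear equation satisfying Rado's columns
condition has no monochromatic solution. We show that the largest
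possible $m$ is $r^{2+o(1)}$, and that for a natural class of systems
of $n$ equations it is $r^{n+1+o(1)}$. Over prime fields we determine
the corresponding exponents to within $1$.
\end{abstract}

\maketitle

\section{Introduction}

A matrix over a field satisfies the \emph{columns condition} if its
columns can be partitioned into a sequence of blocks so that the sum of
each block lies in the span of the earlier blocks. In particular the
first block sums to zero. Over finite fields Rado's theorem holds with a
bound which does not depend on the coefficients, as Sanders showed in
\cite{San}.

\begin{theorem}[Sanders]\label{qual}
Suppose that $\F$ is a finite field, $M$ is a matrix with $n$ rows
satisfying the columns condition over $\F$, and $\F\setminus\{0\}$ has
an $r$-colouring in which $Mx=0$ has no monochromatic solution. Then
$|\F|=O_{n,r}(1)$.
\end{theorem}

The proof passes through the Hales--Jewett theorem. For one equation over
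a prime field the same paper obtains a far better bound by Fourier
analysis.

\begin{theorem}[Sanders]\label{quant}
Suppose, in Theorem \ref{qual}, that $n=1$ and $\F=\F_p$. Then
$p\leq\exp((2r)^{O(1)})$.
\end{theorem}

The exponent is not specified in that statement, and it is suggested in
\cite{San} that $p\leq \exp(r^{O_n(1)})$ may hold for every $n$. We are
concerned with the correct power of $r$ in these results. For a single
equation in fixed characteristic we find it.

\begin{theorem}\label{one}
Suppose that $p$ is prime and $r$ is large in terms of $p$. Let $m(r)$ be
the largest $m$ for which $\F_{p^m}\setminus\{0\}$ has an $r$-colouring
with no monochromatic solution to some single equation satisfying the
columns condition over $\F_{p^m}$. Then
\begin{equation*}
r^2\ll_p m(r)\ll r^2(\log r)^{10}.
\end{equation*}
\end{theorem}

The argument extends to certain systems. Call a matrix \emph{split} if it
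has pairwise disjoint sets of columns $P_1,\dots,P_k$, each with sum
zero, and columns $c_i\in P_i$ such that $c_1,\dots,c_k$ is a basis of
the column space. A split matrix satisfies the columns condition: take
$\bigcup_iP_i$ as the first block. Conversely, a non-zero matrix with one
row which satisfies the columns condition is split, since the first block
containing a non-zero entry has sum zero. The basic example of a split
system is
\begin{equation}\label{system}
x_i-y_i=a_iz\qquad(1\leq i\leq n).
\end{equation}
Theorem \ref{one} is therefore the case $n=1$ of the next result.

\begin{theorem}\label{fields}
Suppose that $p$ is prime, $n\geq1$, and $r$ is large in terms of $p$ and
$n$. Let $m_n(r)$ be the largest $m$ for which $\F_{p^m}\setminus\{0\}$
has an $r$-colouring with no monochromatic solution to some split system
of $n$ equations. Then
\begin{equation*}
r^{n+1}\ll_{p,n} m_n(r)\ll_n r^{n+1}(\log r)^{n+9}.
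\end{equation*}
\end{theorem}

Over prime fields we have the following.

\begin{theorem}\label{primes}
Suppose that $n\geq1$ and $r$ is large in terms of $n$. Let $p_n(r)$ be
the largest prime $p$ for which $\F_p\setminus\{0\}$ has an $r$-colouring
with no monochromatic solution to some split system of $n$ equations.
Then
\begin{equation*}
r^{n+1}\ll_n\log p_n(r)\ll_n r^{n+2}(\log r)^{n+12}.
\end{equation*}
If only the systems \eqref{system} with $a_n=3$ are allowed, then the
lower bound still holds and the upper bound improves to
$O_n(r^{n+1}(\log r)^{n+11})$.
\end{theorem}

Thus the exponent in Theorem \ref{quant} may be taken to be $3+o(1)$. The
bound suggested in \cite{San} holds for split systems, and the exponent
$O_n(1)$ in it cannot be less than $n+1$. We fall short of a full answer
in two respects: for one equation over a prime field we only place the
exponent between $2$ and $3$, and we prove no upper bound for systems
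which are not split.

The upper bounds have two ingredients. The first is a density increment
lemma for a set whose differences avoid a dense set. It is a variant of
the argument of Kelley and Meka \cite{KM}, in the Bohr set form given by
Bloom and Sisask \cite{BS}. The second is an iteration which follows the
densities of all the colour classes at once. This is in the tradition of
Cwalina and Schoen \cite{CS}, Chapman and Prendiville \cite{CP}, and
\cite{San}. At each step the whole frequency set is dilated by the
coefficients. These dilations commute, so a frequency has only $O_n(t^n)$
descendants after $t$ steps, and this is where the exponent $n+1$ comes
from.

The lower bounds show that this growth really occurs. Once the uncoloured
set is cut out by many frequencies, one further colour is enough to impose
all of their dilates at the same time.

We fix notation in \S\ref{notation} and collect what we need about Bohr
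sets in \S\ref{bohr}. The increment lemma is proved in \S\ref{increment}
and iterated in \S\ref{upper}. The colourings are constructed in
\S\ref{lower}, and \S\ref{remarks} discusses what remains.

\section{Notation}\label{notation}

Throughout, $G$ is a finite abelian group. For non-empty $X\subset G$ we
put $\mu_X:=1_X/|X|$, viewed both as a function and as a probability
measure. For $f,g:G\to\R$ we write
\begin{equation*}
f\ast g(x):=\sum_{y}f(y)g(x-y)\quad\text{and}\quad
f\circ g(x):=\sum_y f(x+y)g(y).
\end{equation*}
For a measure $\nu$ we put $\nu(f):=\sum_x\nu(x)f(x)$.

A function is \emph{positive definite} if its Fourier transform is
non-negative. Every $f\circ f$ is positive definite, as are products and
convolutions of positive definite functions. If $f$ and $\nu$ are real
and positive definite, then $f$ is largest at $0$ and $\nu(f)\geq0$.

We call a set \emph{free} for a system if the system has no solution with
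all of its variables in that set. The distance from $y$ to the nearest
integer is denoted $\|y\|$.

\section{Bohr sets}\label{bohr}

Given a non-empty set $\Gamma$ of characters of $G$ and $\rho>0$, the
\emph{Bohr set} with frequency set $\Gamma$, rank $d=|\Gamma|$ and radius
$\rho$ is
\begin{equation*}
B=B(\Gamma,\rho):=\{x\in G:|1-\gamma(x)|\leq\rho\text{ for all }
\gamma\in\Gamma\}.
\end{equation*}
We put $B_\tau:=B(\Gamma,\tau\rho)$, and write $B(\Gamma',\rho')\leq B$
if $\Gamma'\supset\Gamma$ and $\rho'\leq\rho$. Following Bourgain
\cite{Bou}, $B$ is called \emph{regular} if
\begin{equation*}
1-12d|\tau|\leq\frac{|B_{1+\tau}|}{|B|}\leq1+12d|\tau|
\quad\text{whenever }|\tau|\leq 1/(12d).
\end{equation*}
If $\sigma$ is an automorphism of $G$, then
$\sigma B=B(\Gamma\sigma^{-1},\rho)$, and this is regular when $B$ is.
The next lemma is standard; see \cite{SS}.

\begin{lemma}\label{basic}
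Suppose that $B$ is a Bohr set of rank $d$ and radius $\rho\leq1$. Then
$|B|\geq(\rho/2\pi)^d|G|$, and $B_\lambda$ is regular for some
$\lambda\in[1/2,1]$.
\end{lemma}

If $G$ has exponent $q$, then the common kernel of $d$ characters has
index at most $q^d$. Hence, whatever the radius,
\begin{equation}\label{kernel}
|B|\geq q^{-d}|G|.
\end{equation}

For $C\subset G$ write
\begin{equation*}
\alpha(C,B):=\max_{x\in G}\mu_B(C-x).
\end{equation*}
This quantity is almost monotone in $B$.

\begin{lemma}\label{mono}
Suppose that $B$ is a regular Bohr set of rank $d$, that
$0<\tau\leq1/(12d)$, and that $B'\subset B_\tau$ is a Bohr set. Then
$\alpha(C,B')\geq\alpha(C,B)-12d\tau$ for every $C\subset G$.
\end{lemma}
\begin{proof}
If $t\in B_\tau$ then $B+t\supset B_{1-\tau}$, so
\begin{equation}\label{shift}
|B\setminus(B+t)|\leq12d\tau|B|.
\end{equation}
Thus $\mu_{B+t}(C-x)\geq\mu_B(C-x)-12d\tau$. Average this over $t\in B'$
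and note that $\mu_B\ast\mu_{B'}$ is an average of translates of
$\mu_{B'}$.
\end{proof}

The one substantial result that we quote is an almost-periodicity theorem
of Schoen and Sisask, which builds on work of Croot and Sisask \cite{CrS}
and of Sanders \cite{SanBR}. We state the special case that we need.

\begin{proposition}[{\cite[Theorem 5.4]{SS}}]\label{ap}
Suppose that $U,V,W\subset G$ are non-empty and $B$ is a regular Bohr set
of rank $d$ and radius $\rho$. Suppose that $|U+B|\leq K|U|$ and
$\eta:=|V|/|W|\leq1$. Then there is an $h$ with
$1\leq h\ll\log^3(2/\eta)\log(2K)$, and a regular Bohr set $B'\leq B$ of
rank at most $d+h$ and radius $\gg\rho\eta^{1/2}/(d^2h)$, such that
\begin{equation*}
|\mu_U\ast\mu_V\ast1_W(x+t)-\mu_U\ast\mu_V\ast1_W(x)|\leq 1/20
\end{equation*}
for all $x\in G$ and $t\in B'$.
\end{proposition}

\section{A variant of the Kelley--Meka argument}\label{increment}

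The steps in the proof of the next lemma (H\"older lifting, unbalancing,
sifting and almost-periodicity) are those of \cite{KM,BS}. We give the
details because we have to keep track of the frequency set itself, and not
just its size.

\begin{lemma}[Increment lemma]\label{inc}
Suppose that $B$ is a regular Bohr set of rank $d$ and $A\subset B$ has
$\mu_B(A)=\alpha>0$. Suppose that $B'\subset B_{\alpha/(240d)}$ is a
regular Bohr set of rank $d'$ and radius $\rho'\leq 1$, that
$S\subset B'$ has $\mu_{B'}(S)\geq\beta>0$, and that
$(A-A)\cap S=\emptyset$. Put $\Lambda:=\log(2/(\alpha\beta))$. Then there
is a regular Bohr set $B''\leq B'$, of rank at most $d'+O(\Lambda^8)$ and
radius at least $\rho'(d')^{-5}\exp(-O(\Lambda^2))$, such that
\begin{equation*}
\alpha(A,B'')\geq 9\alpha/8.
\end{equation*}
\end{lemma}
\begin{proof}
Put $B^0:=B'$. By Lemma \ref{basic} we may choose regular Bohr sets
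$B^i:=(B^{i-1})_{\lambda_i}$ for $i=1,2,3$, with
$1/(96d')\leq\lambda_i\leq1/(48d')$. Regularity gives
\begin{equation}\label{growth}
|B'_{1+4\lambda_1}|\leq2|B'|,\quad|B^1+B^2|\leq2|B^1|
\quad\text{and}\quad|B^2+B^3|\leq2|B^2|.
\end{equation}
The probability measure
$\nu:=\mu_{B^1}\ast\mu_{B^1}\ast\mu_{B^2}\ast\mu_{B^2}$ is positive
definite and is supported on $B'_{4\lambda_1}\subset B'$. Write
\begin{equation*}
F:=|B|\,\mu_A\circ\mu_A\quad\text{and}\quad
f:=|B|\,(\mu_A-\mu_B)\circ(\mu_A-\mu_B).
\end{equation*}
Expanding the second of these,
\begin{equation*}
f(t)=F(t)-\mu_A(B+t)-\mu_A(B-t)+\mu_B(B+t).
\end{equation*}
For $t\in B'$ each of the three measures on the right lies in $[19/20,1]$
by (\ref{shift}), so
\begin{equation}\label{close}
|F(t)-1-f(t)|\leq1/10\quad\text{for all }t\in B'.
\end{equation}
Let $j$ be the least even integer with $j\geq\max\{10,10\log(2/\beta)\}$,
and put $k:=2(j+1)$. Then $22\leq k\ll\Lambda$.

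\begin{claim}
We have $\nu(F^k)\geq(3/2)^k$.
\end{claim}
\begin{proof}
The function $F$ vanishes on $S$, so $|f|\geq9/10$ there by
(\ref{close}). By (\ref{growth}) we have
$\mu_{B'}\leq2\mu_{B'_{1+4\lambda_1}}\ast\nu$ pointwise. Since $j$ is
even and $f^j\ast\nu$ is positive definite,
\begin{equation*}
\beta(9/10)^j\leq\mu_{B'}(f^j)\leq2\max_x f^j\ast\nu(x)=2\nu(f^j).
\end{equation*}
It follows that
\begin{equation*}
\|f\|_{L^{j+1}(\nu)}\geq\|f\|_{L^j(\nu)}\geq\tfrac{9}{10}e^{-1/10}>3/4.
\end{equation*}
Positive definiteness also gives $\nu(f^{j+1})\geq0$. As $j+1$ is odd,
the function $f_+:=\max\{f,0\}$ therefore has
\begin{equation*}
\nu(f_+^{j+1})\geq\tfrac12\nu(|f|^{j+1})\geq\tfrac12(3/4)^{j+1}.
\end{equation*}
Now $(1+f)^2\geq4f_+$ pointwise, so $\nu((1+f)^k)\geq\frac12 3^{j+1}$ and
\begin{equation*}
\|1+f\|_{L^k(\nu)}\geq2^{-1/k}\sqrt3\geq8/5.
\end{equation*}
The claim follows from (\ref{close}) and the triangle inequality.
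\end{proof}

By the claim, the definition of $\nu$ and the symmetry of $B^2$, there is
a translate $Y$ of $B^2$ such that, with $X:=B^1$,
\begin{equation}\label{moment}
\E_{u\in X,v\in Y}F(u-v)^k\geq(3/2)^k.
\end{equation}
Put $P:=\{t:F(t)>5/4\}$.

\begin{claim}
There are sets $X'\subset X$ and $Y'\subset Y$, each of relative density
at least $\alpha^k/4$, such that $u-v\in P$ for a proportion at least
$19/20$ of the pairs $(u,v)\in X'\times Y'$.
\end{claim}
\begin{proof}
For $w\in G^k$ put
\begin{equation*}
X_w:=X\cap\bigcap_{i=1}^k(A-w_i)\quad\text{and}\quad
Y_w:=Y\cap\bigcap_{i=1}^k(A-w_i).
\end{equation*}
Let $\omega(w):=\mu_X(X_w)\mu_Y(Y_w)$, and let $e(w)$ be the proportion
of $(u,v)\in X\times Y$ with $u\in X_w$, $v\in Y_w$ and $u-v\notin P$. We
have
\begin{equation*}
\sum_{y\in G}1_A(u+y)1_A(v+y)=\alpha|A|F(u-v).
\end{equation*}
Together with (\ref{moment}) this gives
\begin{equation*}
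\Omega:=\sum_w\omega(w)\geq(3\alpha|A|/2)^k\quad\text{and}\quad
\sum_we(w)\leq(5\alpha|A|/4)^k\leq(5/6)^k\Omega.
\end{equation*}
Moreover $\sum_w\mu_X(X_w)=\sum_w\mu_Y(Y_w)=|A|^k$. Hence the $w$ for
which $\mu_X(X_w)$ or $\mu_Y(Y_w)$ is less than $\alpha^k/4$ contribute
at most $(\alpha|A|)^k/2\leq\Omega/2$ to $\Omega$. One of the remaining
$w$ must have $e(w)/\omega(w)\leq2(5/6)^k\leq1/20$, and we take
$X':=X_w$ and $Y':=Y_w$.
\end{proof}

Let $W:=P\cap(X-Y)$, so that $1\leq|W|\leq2|X|$ by (\ref{growth}). If
$|X'|>|W|$, then we retain only the $|W|$ elements $u\in X'$ with the
most $v\in Y'$ such that $u-v\in P$. This does not lower the proportion
of such pairs, and so in either case we have
\begin{equation*}
\alpha^k/8\leq|X'|/|W|\leq1\quad\text{and}\quad
\mu_{Y'}\ast\mu_{-X'}\ast1_W(0)\geq19/20.
\end{equation*}
Also $|Y'+B^3|\leq8\alpha^{-k}|Y'|$ by (\ref{growth}). Apply Proposition
\ref{ap} to the sets $Y'$, $-X'$, $W$ and the Bohr set $B^3$. Since
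$\log(8\alpha^{-k})\ll\Lambda^2$, we get a regular Bohr set
$B''\leq B^3\leq B'$ with the stated rank and radius, such that
\begin{equation*}
\E_{u\in X',v\in Y'}1_P(u-v+t)\geq9/10\quad\text{for all }t\in B''.
\end{equation*}
As $F\geq\frac54 1_P$, there is some $x$ with
$\E_{t\in B''}F(x+t)\geq9/8$. Finally
\begin{equation*}
F(x+t)=\alpha^{-1}\E_{y\in A}1_A(x+y+t),
\end{equation*}
so $A$ has density at least $9\alpha/8$ on one of the sets $x+y+B''$.
\end{proof}

\section{The upper bounds}\label{upper}

All of our upper bounds come from the following theorem.

\begin{theorem}\label{main}
Suppose that $G$ is a finite abelian group of exponent $q$ and
$\sigma_1,\dots,\sigma_n$ are commuting automorphisms of $G$. Suppose
that $0\leq s\leq n$ and that $\sigma_i$ is multiplication by $3$ for
each $i>s$. Suppose that $G\setminus\{0\}=C_1\cup\dots\cup C_r$, and that
no $C_c$ has an element $z$ with $\sigma_iz\in C_c-C_c$ for all $i$.
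Then, with $L:=\log2r$,
\begin{equation*}
\log|G|\ll_n r^{s+1}L^{s+9}\min\{\log q,\ rL^3\}.
\end{equation*}
\end{theorem}
\begin{proof}
Implied constants in this proof may depend on $n$. For a Bohr set $B$ put
\begin{equation*}
w_c(B):=\max\{\alpha(C_c,B),1/(4r)\}\quad\text{and}\quad
\Phi(B):=\prod_{c=1}^rw_c(B),
\end{equation*}
so that $(4r)^{-r}\leq\Phi(B)\leq1$. We construct a sequence of regular
Bohr sets along which $\Phi$ increases. The first is $G$ itself, with the
trivial character as its only frequency and radius $1$.

Suppose that we have reached $B=B(\Gamma,\rho)$, of rank $d$. Put
\begin{equation*}
\tau:=\frac{1}{10^4r^2d}\quad\text{and}\quad
\Gamma':=\Gamma\cup\Gamma\sigma_1\cup\dots\cup\Gamma\sigma_s.
\end{equation*}
By Lemma \ref{basic} there is a $\rho'\in[\tau\rho/6,\tau\rho/3]$ such
that $B':=B(\Gamma',\rho')$ is regular. We have
\begin{equation}\label{nest}
B'\subset B_\tau\quad\text{and}\quad\sigma_iB'\subset B_\tau
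\text{ for all }1\leq i\leq n.
\end{equation}
For $i\leq s$ this is because $\Gamma\sigma_i\subset\Gamma'$, and for
$i>s$ it is because $|1-\gamma(3z)|\leq3|1-\gamma(z)|$.

If $B'=\{0\}$ we stop. Otherwise there is a colour $c$ with
$\mu_{B'}(C_c)\geq1/(2r)$, and we define the next Bohr set $B^+$
according to two cases.
\begin{enumerate}
\item \emph{(A sparse colour.)} If $\alpha(C_c,B)<1/(4r)$, put $B^+:=B'$.
Then $w_c(B^+)\geq2w_c(B)$.
\item \emph{(A dense colour.)} If $\alpha:=\alpha(C_c,B)\geq1/(4r)$,
choose $x$ so that $A:=(C_c-x)\cap B$ has $\mu_B(A)=\alpha$. By
hypothesis, for each $z\in C_c\cap B'$ there is an $i$ with
$\sigma_iz\notin A-A$. Hence for some $i$ the set
$S:=\sigma_iB'\setminus(A-A)$ has density at least $1/(2nr)$ in the
regular Bohr set $\sigma_iB'=B(\Gamma'\sigma_i^{-1},\rho')$. Since
$\tau\leq\alpha/(240d)$, we may apply Lemma \ref{inc} to $A\subset B$ and
$S\subset\sigma_iB'$. Let $B^+\leq\sigma_iB'$ be the resulting Bohr set.
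Then $w_c(B^+)\geq\frac98w_c(B)$.
\end{enumerate}
In both cases $B^+\subset B_\tau$ by (\ref{nest}). By Lemma \ref{mono},
every colour $c'$ has
\begin{equation*}
w_{c'}(B^+)\geq w_{c'}(B)-12d\tau\geq
\left(1-\frac1{100r}\right)w_{c'}(B).
\end{equation*}
Therefore
\begin{equation*}
\Phi(B^+)\geq\frac{99}{100}\cdot\frac98\,\Phi(B)\geq\frac{11}{10}\Phi(B),
\end{equation*}
and the process stops after $T\ll rL$ steps.

We next bound the ranks. Every application of Lemma \ref{inc} has
$\Lambda\ll L$, and so adds at most $h\ll L^8$ frequencies. We claim that
after $t$ steps the frequency set is contained in
\begin{equation*}
\{\gamma\sigma_1^{e_1}\cdots\sigma_s^{e_s}:\gamma\in\Delta_t,\
0\leq e_1,\dots,e_s\leq t\}
\end{equation*}
for some set $\Delta_t$ of at most $1+th$ characters. This holds for
$t=0$. Because the automorphisms commute, passing from $\Gamma$ to
$\Gamma'$ increases the range of the exponents by at most $1$. In case
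(1) we may thus take $\Delta_{t+1}:=\Delta_t$. In case (2) we take
$\Delta_{t+1}$ to be $\Delta_t\sigma_i^{-1}$ together with the new
frequencies, again using commutativity. It follows that every Bohr set in
the construction has rank at most
\begin{equation*}
D:=(1+Th)(T+2)^s\ll r^{s+1}L^{s+9}.
\end{equation*}

In particular $\log D\ll L$, so each step divides the radius by at most
$\exp(O(L^2))$. When we stop, $B'=\{0\}$ is a Bohr set of rank at most
$D$ and radius at least $\exp(-O(rL^3))$. Lemma \ref{basic} gives
$\log|G|\ll DrL^3$, and (\ref{kernel}) gives $\log|G|\leq D\log q$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{fields} and
\ref{primes}]
Let $M$ be a split matrix over $\F$ with $n$ rows, and let $P_i$ and
$c_i$, for $1\leq i\leq k$, be as in the definition; here $k\leq n$. The
sum of the columns outside $\bigcup_iP_i$ can be written as
$-\sum_ia_ic_i$ with $a_i\in\F$. Give the variable belonging to $c_i$ the
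value $x_i$, the other variables of $P_i$ the value $y_i$, and all
remaining variables the value $z$. Since each $P_i$ has sum zero, the
image of this vector under $M$ is
\begin{equation*}
\sum_{i=1}^k(x_i-y_i-a_iz)c_i.
\end{equation*}
There is thus a monochromatic solution whenever a colour class $C$ has an
element $z$ with $a_iz\in C-C$ for all $i$. This condition is automatic
for those $i$ with $a_i=0$.

Let $\sigma_i$ be multiplication by $a_i$ if $i\leq k$ and $a_i\neq0$,
and the identity otherwise. Theorem \ref{main} applies to the additive
group of $\F$ with $s=n$. If $\F=\F_{p^m}$, then the exponent is $p$ and
we get $m\ll_nr^{n+1}L^{n+9}$. If $\F=\F_p$, then the other term of the
minimum gives $\log p\ll_nr^{n+2}L^{n+12}$. For the system
(\ref{system}) with $a_n=3$ we may assume that $p>3$ and take $s=n-1$,
which gives $\log p\ll_nr^{n+1}L^{n+11}$.
\end{proof}

\section{The colourings}\label{lower}

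A subset of a free set is free, so it is enough to cover the non-zero
elements by $r$ free sets. For a vector $e$ of non-negative integers we
write $|e|:=\sum_ie_i$ and $a^e:=\prod_ia_i^{e_i}$.

\begin{proposition}\label{lowfield}
Suppose that $p$ is prime, $n,\ell\geq1$ and $m\leq\ell^{n+1}$. Then
there are non-zero $a_1,\dots,a_n\in\F_{p^m}$ such that
$\F_{p^m}\setminus\{0\}$ is covered by at most $(p+n)\ell$ sets which are
free for \eqref{system}.
\end{proposition}
\begin{proof}
Let $g$ generate the multiplicative group of $\F_{p^m}$, and let $\Tr$ be
the trace to $\F_p$. Put $a_i:=g^{\ell^{i-1}}$ for $1\leq i\leq n$ and
$\theta_b:=g^{b\ell^n}$ for $0\leq b<\ell$. Consider the additive
subgroups
\begin{equation*}
V_j:=\{x:\Tr(\theta_ba^ex)=0\text{ for all }0\leq b<\ell
\text{ and }|e|\leq j\}.
\end{equation*}
With $J:=n(\ell-1)$, the elements $\theta_ba^e$ with $|e|\leq J$ include
$g^u$ for every $0\leq u<\ell^{n+1}$. These span $\F_{p^m}$ over $\F_p$,
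so $V_J=\{0\}$.

The complement of $V_0$ is covered by the $p\ell$ sets
\begin{equation*}
\{x:\Tr(\theta_bx)\neq0\text{ and }\Tr(\theta_ba_1^{-1}x)=v\}
\qquad(0\leq b<\ell,\ v\in\F_p).
\end{equation*}
Each of them is free, since a solution in it would have
\begin{equation*}
\Tr(\theta_bz)=\Tr(\theta_ba_1^{-1}(x_1-y_1))=0.
\end{equation*}

The remaining non-zero elements are covered by the $J$ sets
$V_j\setminus V_{j+1}$ with $0\leq j<J$. If (\ref{system}) holds with all
its variables in $V_j$, then $z,a_1z,\dots,a_nz$ all lie in $V_j$, and so
$z\in V_{j+1}$. These sets are therefore free as well.
\end{proof}

In a cyclic group the subgroups have to be replaced by Bohr sets, whose
radius doubles when we take differences. The equation with coefficient
$3$ lets us undo this.

\begin{proposition}\label{lowprime}
Suppose that $n,\ell\geq1$ and $N\leq2^{\ell^{n+1}}$ is coprime to $6$.
Then there are units $a_1,\dots,a_n$ of $\Z/N\Z$, with $a_n=3$, such that
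the non-zero residues are covered by at most $(3n+15)\ell$ sets which are
free for \eqref{system}.
\end{proposition}
\begin{proof}
Put $g:=2^\ell$, $a_i:=g^{\ell^{i-1}}$ for $1\leq i\leq n-1$, and
$\theta_b:=g^{b\ell^{n-1}}$ for $0\leq b<\ell$. In this proof $e$ has
$n-1$ coordinates. Write
\begin{equation*}
R(j,\rho):=\{x\in\Z/N\Z:\|\theta_ba^ex/N\|\leq\rho
\text{ for all }0\leq b<\ell\text{ and }|e|\leq j\}.
\end{equation*}
We use three kinds of free set.

First, let $\overline3$ be an inverse of $3$ modulo $N$, and divide
$\R/\Z$ into $16$ equal arcs. For each $b$ and each arc $I$ the set
\begin{equation*}
\{x:\|\theta_bx/N\|>1/16\text{ and }\theta_b\overline3x/N\in I\}
\end{equation*}
is free, since $x_n-y_n=3z$ would force $\|\theta_bz/N\|\leq1/16$. These
$16\ell$ sets cover the complement of $R(0,1/16)$.

Secondly, $R(j,1/16)\setminus R(j+1,1/8)$ is free. Indeed, a solution in
$R(j,1/16)$ has $z,a_1z,\dots,a_{n-1}z\in R(j,1/8)$, and hence
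$z\in R(j+1,1/8)$.

Thirdly, $R(j,\rho)\setminus R(j,2\rho/3)$ is free whenever
$\rho\leq1/8$. If $z$ lies in this set, then one of its frequencies $\xi$
has $2\rho/3<\|\xi z/N\|\leq\rho$, so that $\|3\xi z/N\|>2\rho$. On the
other hand $\|\xi(x_n-y_n)/N\|\leq2\rho$ for all $x_n,y_n\in R(j,\rho)$.

Passing through $R(j+1,1/8)$ and $R(j+1,1/12)$, we see that
$R(j,1/16)\setminus R(j+1,1/16)$ is covered by one set of the second kind
and two of the third. Do this for $0\leq j<J:=(n-1)(\ell-1)$, and then
use $2\ell$ further sets of the third kind. Since $(2/3)^{2\ell}\leq1/g$,
we have covered the complement of $R(J,1/(16g))$ by
\begin{equation*}
16\ell+3J+2\ell\leq(3n+15)\ell
\end{equation*}
free sets.

Finally, suppose that $x\in R(J,1/(16g))$. Then $\|g^ux/N\|\leq1/(16g)$
for all $0\leq u<\ell^n$, and so $\|g^{u+1}x/N\|=g\|g^ux/N\|$ for these
$u$. Hence
\begin{equation*}
N\|x/N\|\leq g^{\ell^n}\|x/N\|\leq1/16,
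\end{equation*}
which forces $x=0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{fields} and
\ref{primes}]
The system (\ref{system}) is split. For Theorem \ref{fields} apply
Proposition \ref{lowfield} with $\ell=\lfloor r/(p+n)\rfloor$ and
$m=\ell^{n+1}$. For Theorem \ref{primes} apply Proposition \ref{lowprime}
with $\ell=\lfloor r/(3n+15)\rfloor$, taking for $N$ a prime between
$2^{\ell^{n+1}-1}$ and $2^{\ell^{n+1}}$.
\end{proof}

\section{Concluding remarks}\label{remarks}

It is also shown in \cite{San} that if $a$ is coprime to $N$, and the
non-zero residues modulo $N$ are $r$-coloured with no monochromatic
solution to $ax+y=z$, then $N\leq\exp((2r)^{O(1)})$. Theorem \ref{main}
with $n=s=1$ sharpens this to
\begin{equation*}
N\leq\exp(O(r^3\log^{13}2r)).
\end{equation*}

Commutativity cannot be dropped from Theorem \ref{main}.

\begin{example}
Let $r\geq2$ and $m:=2^{r-1}-1$, and let $G$ be the group of functions
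$\Z/m\Z\to\F_2$. Since $m$ is odd, the maps given by
$(\sigma_1x)(u):=x(2u)$ and $(\sigma_2x)(u):=x(2u+1)$ are automorphisms.
Let $V_j$ be the subgroup of functions vanishing at $0,1,\dots,2^j-1$, so
that $V_{r-1}=\{0\}$. If $C=G\setminus V_0$, then $C-C\subset V_0$ and
$\sigma_1C\subset C$. If $\sigma_1z,\sigma_2z\in V_j$, then
$z\in V_{j+1}$. The $r$ sets
$G\setminus V_0,V_0\setminus V_1,\dots,V_{r-2}\setminus V_{r-1}$ thus
satisfy the colouring hypothesis of Theorem \ref{main}, although $|G|$ is
doubly exponential in $r$.
\end{example}

The gap in Theorem \ref{primes} arises because every step of the
iteration narrows the Bohr set in all of its frequencies. In bounded
characteristic this costs nothing. When one equation has coefficient $3$,
Proposition \ref{lowprime} shows that the cost is unavoidable. For a
single equation, however, we know of no colouring which forces both the
growth in rank and the loss in radius, and we expect the lower bound to
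be nearer the truth.

\begin{problem}
Suppose that $\F_p\setminus\{0\}$ is $r$-coloured with no monochromatic
solution to $x-y=az$. Is it true that $p\leq\exp(r^{2+o(1)})$, uniformly
in $a$?
\end{problem}

\end{document}
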